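\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{citedA}{Theorem A (Paterson \cite{Pat1})}
\newtheorem*{citedB}{Theorem B (Paterson \cite{Pat2})}
\newtheorem*{introtorus}{Theorem \ref{torus}}
\newtheorem*{introfactor}{Theorem \ref{factor}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{De Bruijn Tori and Perfect Factors\\ over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible sizes of a de Bruijn torus, for every alphabet and every rectangular window. The evident necessary conditions are sufficient, as was conjectured in the 1990s. Along the way we prove Mitchell's 1994 conjecture on perfect factors of the de Bruijn graph. The constructions involve analogues of the packets and orbits that Steinhardt used to extend the Gessel--Reutenauer bijection.
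\end{abstract}

\section{Introduction}

We study periodic arrays in which every window of a given shape appears exactly once. Fix an alphabet of $c\ge2$ letters. An \emph{array} is a map from $\Z^2$ to the alphabet, and its $m\times n$ \emph{window} at $(i,j)$ is the matrix of entries in rows $i,\ldots,i+m-1$ and columns $j,\ldots,j+n-1$. An \emph{$(R,S;m,n)_c$-torus} is an array with periods $R$ and $S$ in the two coordinates in which each $m\times n$ matrix is the window at exactly one point of $\Z_R\times\Z_S$. These objects are known as \emph{de Bruijn tori} or \emph{perfect maps}.

There is a related notion in one dimension. A \emph{necklace} is a cyclic word, and an \emph{ornament} is a multiset of necklaces. A \emph{perfect factor} of \emph{span} $v$ and \emph{length} $L$ is an ornament whose necklaces all have length $L$ and which contains each word of length $v$ exactly once. Equivalently, it is a partition of the de Bruijn graph into cycles of length $L$. When $L=c^v$ it is a de Bruijn sequence, which always exists.

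A torus can exist only if
\begin{equation}\label{cond2}
RS=c^{mn},\qquad R>m \text{ or } R=m=1,\qquad S>n \text{ or } S=n=1,
\end{equation}
and a perfect factor can exist only if
\begin{equation}\label{cond1}
L\mid c^v,\qquad L>v \text{ or } L=v=1.
\end{equation}

Perfect maps were introduced by Reed and Stewart \cite{RS} in 1962. Binary families were built by Fan, Fan, Ma and Siu \cite{FFMS} and by Etzion \cite{Etz}, who also settled the existence of binary perfect factors. Chung, Diaconis and Graham \cite{CDG} asked for square tori over larger alphabets, a problem taken up by Hurlbert and Isaak \cite{HI1}. Paterson \cite{Pat0} settled the binary case for tori, and then proved the following two theorems, which we will use.

\begin{citedA}
If $c$ is a prime power and \eqref{cond1} holds, then there is a perfect factor of span $v$ and length $L$ on $c$ letters.
\end{citedA}

\begin{citedB}
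If $c$ is a prime power and \eqref{cond2} holds, then there is an $(R,S;m,n)_c$-torus.
\end{citedB}

Mitchell \cite{Mit} conjectured that \eqref{cond1} suffices for every $c$, and the corresponding conjecture for \eqref{cond2} is the existence problem for de Bruijn tori (see \cite{HI2,HMP,Isa}). Write $N_p$ for the largest power of the prime $p$ dividing $N$. Perfect factors are known to exist when $L_p>v$ for some $p$ \cite{Mit,Pat1}, and Mitchell and Paterson \cite{MP} proved the conjecture for $v\le6$. Tori are known to exist when a single prime has both $R_p>m$ and $S_p>n$ \cite{Pat3}, and Hurlbert, Mitchell and Paterson \cite{HMP} proved the conjecture for $2\times2$ windows. Further families appear in these papers, but to our knowledge both conjectures have remained open. We prove both.

\begin{introtorus}
An $(R,S;m,n)_c$-torus exists if and only if \eqref{cond2} holds.
\end{introtorus}

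\begin{introfactor}
A perfect factor of span $v$ and length $L$ on $c$ letters exists if and only if \eqref{cond1} holds.
\end{introfactor}

Our approach has a parallel in Steinhardt's extension \cite{Ste} of the Gessel--Reutenauer bijection \cite{GR}. He forgets the labels of a permutation and keeps only a color for each vertex. Vertices that see the same sequence of colors form a \emph{packet}, and the packets are arranged in \emph{orbits}. One trip around an orbit acts on a packet as the identity or as the reversal, and this action determines the cycle lengths above that orbit.

We borrow his terms. We forget a factor of the alphabet, allow the orbits that remain to have unequal lengths, and then choose the action on the packets separately for each orbit, so as to even the lengths out. For tori we also need a color that can be read from a column before we know how far along the column we are, while the action on its packet remains ours to choose.

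Several ingredients have earlier sources. Combining sequences over product alphabets, and the multifactors needed to do so, are due to Mitchell \cite{Mit}. Cyclic codes were applied to perfect factors in \cite{MP}. Building a torus from shifted columns is the method of Etzion \cite{Etz}, and lifting through differences is due to Lempel \cite{Lem}. The main additions here are Lemma \ref{layer}, which treats every span, and the marked systems of Section \ref{tori}, which let two primes supply one coordinate each.

Section \ref{factors} constructs perfect factors and Section \ref{tori} constructs tori. Section \ref{perms} gives a corollary on permutations with ascending and descending blocks. Section \ref{open} lists open problems, and Section \ref{glossary} is a glossary.

\section{The Construction of Perfect Factors}\label{factors}

We start with an example, with $c=6$, $v=3$ and $L=6$. Regard a letter as a pair consisting of a ternary digit and a binary digit. The ornament
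\[
(002)\ (011)\ (122)\ (120211)\ (102220)\ (210001)
\]
contains each ternary word of length $3$ once, but its necklaces have two different lengths. Above each of its vertices we need a packet of eight vertices, one for each binary word of length $3$.

Above a long necklace we write the eight binary words $xyzxyz$. A trip around the necklace then fixes the packet, and we get eight necklaces of length $6$. Above a short necklace we let each binary word $xyz$ be followed by its complement. A trip now reverses the lexicographic order of the packet, just as it does for an orbit with an odd number of descending vertices in \cite{Ste}, and we get four necklaces of length $6$. The $36$ necklaces obtained form a perfect factor.

We now make this general. A \emph{sequence} is a map from $\Z$ to an alphabet, and $X$ is the shift, $(Xw)(i)=w(i+1)$. Alphabets with one letter are allowed in the auxiliary statements. A \emph{$d$-system of span $v$} is a set $\mathcal S$ of sequences with $X^d\mathcal S=\mathcal S$ such that, for every $i$, each word of length $v$ equals $w(i)\cdots w(i+v-1)$ for exactly one $w\in\mathcal S$. Its \emph{orbits} are the cycles of $X^d$ on $\mathcal S$. It is \emph{$e$-regular} if every orbit has $e$ elements; these are the perfect multifactors of \cite{Mit}. A perfect factor of length $L$ is the same thing as an $L$-regular $1$-system.

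\begin{lemma}\label{lift}
Let $\mathcal A$ be a $d$-system of span $v$ on an alphabet $A$. For each orbit $O$, choose $\alpha_O\in O$ and a $d|O|$-system $\mathcal B_O$ of span $v$ on a fixed alphabet $B$. The sequences
\[
X^{dt}(\alpha_O,\beta),\qquad 0\le t<|O|,\quad \beta\in\mathcal B_O,
\]
form a $d$-system of span $v$ on $A\times B$. The orbit of $(\alpha_O,\beta)$ is $|O|$ times as long as the orbit of $\beta$ in $\mathcal B_O$.
\end{lemma}

\begin{proof}
The first layer of the window at $i$ specifies $O$ and $t$, that is, a packet. The second layer is the window of $\beta$ at $i+dt$, which specifies one member of the packet. The first return to the packet takes $|O|$ steps and sends $(\alpha_O,\beta)$ to $(\alpha_O,X^{d|O|}\beta)$. This proves invariance and gives the orbit lengths.
\end{proof}

We need two sources of systems. The first is a counter, which we state in the form required later for tori. Writing the successive values of a counter one after another is also the idea behind \cite{Lev,ABFY}.

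\begin{lemma}\label{counter}
Let $d\ge m\ge1$, $k\ge1$ and $ef=c^{mk}$. There are functions $x_0,\ldots,x_{k-1}:\Z^2\to\Z_c$, with periods $de$ and $f$ in the two variables, that have the following property. For any given integers $\delta_0,\ldots,\delta_{k-1}$, the residue $i\bmod d$ and the values
\[
x_b(i+s,J+\delta_b),\qquad 0\le s<m,\quad 0\le b<k,
\]
determine $i\bmod de$ and $J\bmod f$.
\end{lemma}

\begin{corollary}\label{long}
If $d\ge v$ and $e\mid c^v$, there is an $e$-regular $d$-system of span $v$ on $c$ letters.
\end{corollary}

\begin{proof}
Take $k=1$, $m=v$ and $f=c^v/e$. The $c^v$ sequences $i\mapsto x_0(i+dI,J)$, for $I\in\Z_e$ and $J\in\Z_f$, have distinct windows at each position, and $X^d$ adds $1$ to $I$.
\end{proof}

The second source deals with orbits that are still no longer than the span.

\begin{lemma}\label{layer}
Suppose that $d\mid L$ and $d\le v<L$. Let $p$ be the largest prime dividing $L/d$, put $e=(L/d)_p$, and suppose that $e\le v$. On every finite field of characteristic $p$ there is a $d$-system of span $v$ in which each orbit length is a multiple of $e$ and a divisor of $L/d$.
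\end{lemma}

We postpone the proofs of Lemmas \ref{counter} and \ref{layer} to the end of the section.

\begin{theorem}\label{factor}
A perfect factor of span $v$ and length $L$ on $c$ letters exists if and only if \eqref{cond1} holds.
\end{theorem}

\begin{proof}
Counting words gives $L\mid c^v$. If $2\le L\le v$, a necklace containing a constant word of length $v$ contains it more than once. If $L=1<v$, only constant words occur. So \eqref{cond1} is necessary. The case $L=v=1$ is trivial, so assume that $L>v$ and $L\mid c^v$.

Suppose first that $L_p>v$ for some prime $p$. Theorem A gives an $L_p$-regular $1$-system on $c_p$ letters. Corollary \ref{long} gives an $(L/L_p)$-regular $L_p$-system on $c/c_p$ letters. Lemma \ref{lift} combines them.

Now suppose that $L_p\le v$ for all $p$. We prove the following by induction on $L/d$: whenever $d\mid L$ and $(L/d)\mid a^v$, there is an $(L/d)$-regular $d$-system of span $v$ on $a$ letters. The theorem is the case $d=1$, $a=c$.

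If $d\ge v$, use Corollary \ref{long}. Otherwise take $p$ and $e$ as in Lemma \ref{layer}. Then $p\mid a$, and the lemma gives a $d$-system on the field with $a_p$ elements. For each of its orbits $O$, the number $L/(d|O|)$ is an integer prime to $p$, so it divides $(a/a_p)^v$. It is also smaller than $L/d$. By induction there is an $L/(d|O|)$-regular $d|O|$-system on $a/a_p$ letters. Lemma \ref{lift} now gives a system all of whose orbits have length $L/d$.
\end{proof}

It remains to prove the two lemmas. Both use the following fact, which is familiar from burst-erasure codes \cite{HT}. A \emph{frame} of rank $\rho$ and period $d$ is a $d$-periodic sequence of vectors $g_i\in\Z^\rho$ in which any $\rho$ consecutive vectors form a basis of $\Z^\rho$.

\begin{lemma}\label{frame}
For $1\le\rho\le d$ there is a frame of rank $\rho$ and period $d$ in which $g_0,\ldots,g_{\rho-1}$ is the standard basis. If $d\ge2\rho$, we can arrange that $g_{d-\rho},\ldots,g_{d-1}$ is the standard basis too.
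\end{lemma}

\begin{proof}
Use induction on $\rho+d$, the case $d=\rho$ being clear. If $d\ge2\rho$, take a frame of period $d-\rho$ that starts with the standard basis, and append a copy of that basis to its period.

If $\rho<d<2\rho$, take a frame $(g_i')$ of rank $d-\rho$ and period $d$. Let $V$ be the lattice of all $(y_i)_{i\in\Z_d}$ with $\sum y_ig_i'=0$. The complement of $\rho$ cyclically consecutive positions carries a basis of vectors $g_i'$. So the entries in those $\rho$ positions can be chosen freely and determine the element of $V$. Thus the coordinate functionals on $V\cong\Z^\rho$ form a frame, and a change of basis normalizes it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counter}]
By distributing prime factors, write $e=\prod e_\nu$ and $f=\prod f_\nu$, where $0\le\nu<mk$ and $e_\nu f_\nu=c$. Let $I_\nu$ and $J_\nu$ be the digits of $I\in\Z_e$ and $J\in\Z_f$ in these mixed radices, least significant first, and put $y_\nu(I,J)=I_\nu+e_\nu J_\nu\in\Z_c$. Knowing $y_0,\ldots,y_{\nu-1}$ at $(I,J)$ is equivalent to knowing $I$ modulo $e_0\cdots e_{\nu-1}$ and $J$ modulo $f_0\cdots f_{\nu-1}$. Hence:
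\begin{quote}
$(*)$ an initial segment of the $y_\nu$ at one point determines the same initial segment at any given translate of that point.
\end{quote}

Let $Y_b=(y_{bm},\ldots,y_{bm+m-1})$. Take a frame of rank $m$ and period $d$ from Lemma \ref{frame}, and define
\[
x_b(Id+i,J)=\langle g_i,Y_b(I,J)\rangle\qquad(0\le i<d).
\]
Suppose we are given $i$ and the values in the lemma, starting at $Id+i$. We recover $Y_0,Y_1,\ldots$ in turn. Put $J'=J+\delta_b$ and $s_0=\max(0,i+m-d)$. The given values of $x_b$ are the products $\langle g_{i'},Y_b(I,J')\rangle$ for $i\le i'<i+m-s_0$, followed by the first $s_0$ entries of $Y_b(I+1,J')$.

Since $Y_0,\ldots,Y_{b-1}$ are already known, $(*)$ gives the first $s_0$ entries of $Y_b(I,J')$. These are its products with $g_d,\ldots,g_{d+s_0-1}$. We now have its products with $m$ consecutive frame vectors, so we know $Y_b(I,J')$, and hence $Y_b(I,J)$. At the end we know $I$ and $J$.
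\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
Work over the given field, and put $T=X^d$. Call an operator
\[
(Dw)(i)=\sum_{s=0}^{\rho}a_s(i)w(i+s)
\]
a \emph{recurrence of order $\rho$} if the coefficients are $d$-periodic and $a_0,a_\rho$ never vanish. Recurrences commute with $T$, and orders add under composition. If $z$ is $d$-periodic, the solutions of $Dw=z$ form a $d$-system of span $\rho$, since any window extends uniquely in both directions.

Write $v=kd+\rho$ with $0\le\rho<d$. Then $1\le k<L/d$. There is a recurrence $\Lambda$ of order $\rho$ whose kernel consists of $d$-periodic sequences. For $\rho=0$ take the identity. Otherwise take a frame of rank $\rho$ and period $d$, and use the relation expressing $g_{i+\rho}$ in terms of $g_i,\ldots,g_{i+\rho-1}$. Its coefficient of $g_i$ is $\pm1$, and the kernel consists of the sequences $i\mapsto\langle g_i,y\rangle$.

\emph{Case 1: $k\ge e/p$.} Write $L/d=eM$. With $\Phi_s$ denoting the cyclotomic polynomials, we have $T^{eM}-1=\prod_{s\mid M}\Phi_s(T)^e$ in characteristic $p$, and $\Phi_s(1)\ne0$ for $1<s\mid M$. We claim that there is a polynomial of degree $k$ of the form
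\[
h(T)=(T-1)^a\prod_{1<s\mid M}\Phi_s(T)^{b_s},\qquad e/p\le a\le e-1,\quad 0\le b_s\le e.
\]

Introduce the factors in increasing order of $s$. At the start, the attainable degrees form an interval of $e-e/p\ge p-1$ integers. If the interval has at least $\varphi(s)$ elements when $\Phi_s$ is introduced, it remains an interval and gains $e\varphi(s)$ elements. This condition always holds, because every prime factor of $M$ is less than $p$. Indeed, if $s$ is prime then $\varphi(s)<p-1$. Otherwise $s=qs'$ with $q$ prime and $s'>1$, and $\varphi(s)\le q\varphi(s')\le e\varphi(s')$. The final interval is $[e/p,\,eM-1]$, which contains $k$.

As $\rho<d$, there is a $d$-periodic $z$ outside $\ker\Lambda$. The solutions of $\Lambda h(T)w=\Lambda z$ form a $d$-system of span $v$. For each solution, $h(T)w\in z+\ker\Lambda$ is $d$-periodic and nonzero. So the minimal polynomial of $w$ under $T$ divides $(T-1)h(T)$ but not $h(T)$. It therefore divides $T^{eM}-1$ and is divisible by $(T-1)^{a+1}$. If the orbit of $w$ has length $f$, then $f\mid eM$. Also $1$ is a root of $T^f-1$ of multiplicity $f_p$, so $f_p\ge a+1>e/p$. Thus $e\mid f$.

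\emph{Case 2: $k<e/p$.} Put $j=\lceil e/(pk)\rceil$. Since $e\le v<2kd\le pkd$, we have $2\le j\le d$. Since $k\le e/p-1$, we also have
\begin{equation}\label{chain}
e/p\le kj\le e/p+k-1\le e-2.
\end{equation}
Define $(Ew)(i)=w(i+1)$ if $i\bmod d$ lies in $\{0,\ldots,j-2\}$, and $(Ew)(i)=0$ otherwise. Then $E$ commutes with $T$ and $E^j=0$. If $\mathbf1$ is the all-ones sequence, then $E^{j-1}\mathbf1$ is $d$-periodic and nonzero.

Let $\Delta=T-1$. As $kd\ge2$, the operator $\Delta^k-E$ is a recurrence of order $kd$. So the solutions of $(\Delta^k-E)\Lambda w=\mathbf1$ form a $d$-system of span $v$. For each solution,
\[
\Lambda\Delta^{kj}w=(\Delta^{kj}-E^j)\Lambda w=\sum_{s=0}^{j-1}\Delta^{k(j-1-s)}E^s\mathbf1=E^{j-1}\mathbf1.
\]
Hence $\Delta^{kj}w\ne0$. Moreover $\Delta^{kj+1}w$ lies in $\ker\Lambda$, so $\Delta^{kj+2}w=0$. By \eqref{chain}, $w$ is killed by $\Delta^e=T^e-1$ but not by $\Delta^{e/p}=T^{e/p}-1$. Every orbit has length exactly $e$.
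\end{proof}

\section{The Construction of Tori}\label{tori}

Until Theorem \ref{torus} we fix $m,n\ge2$, and windows of arrays are $m\times n$. An array with periods $R,S$ and $RS=c^{mn}$ is a torus exactly when each window determines its position in $\Z_R\times\Z_S$. All our verifications take this form.

Consider a $2^{mn}\times3^{mn}$ torus on six letters. The binary layer has to supply the row and the ternary layer the column. Either layer could do so if the other coordinate were known, but neither layer is a torus of the required shape on its own.

For $2\times2$ windows the circle can be broken as follows. Let column $j$ of the ternary layer be $i\mapsto\sigma_j+t_j(-1)^i$. The sum of two consecutive entries reveals $\sigma_j$, whatever $i$ is. If $(\sigma_j)$ is a de Bruijn sequence of span $2$, a window thus reveals $j\bmod9$. With this information the binary layer can be made to reveal $i\bmod16$. Only now can we read $t_j$ and $t_{j+1}$, and these can be made to reveal $j\bmod81$. We read the color of a column first and its place in the packet last.

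Two definitions capture this. A system of span $m$ on an alphabet $A$ is \emph{$p$-marked} if there is a function $\tau:A^m\to\Z_p$, taking each value equally often, such that all windows of any one member have the same value of $\tau$. We call that value the member's \emph{mark}.

If $UH=b^{mn}$, a \emph{$(U,H,Q)$-clock} on $b$ letters is an array with periods $U$ and $QH$ whose window at $(i,j)$, together with $j\bmod Q$, determines $i\bmod U$ and $j\bmod QH$. The array on one letter is a $(1,1,Q)$-clock.

\begin{proposition}\label{assembly}
Let $p$ be a prime and $Q=p^n$. Suppose there are a $p$-marked, $G$-regular $U$-system of span $m$ on $a$ letters and a $(U,H,Q)$-clock on $b$ letters. Suppose that $\gcd(H,a)=1$, and that $G$ is odd or $a^m/G$ is even. Then there is a $(UG,\,a^{mn}H/G;\,m,n)_{ab}$-torus.
\end{proposition}

\begin{proof}
The members of an orbit share a mark, so each mark belongs to $M=a^m/(pG)$ orbits. Choose representatives $\kappa_{\sigma,t}$ of the orbits, indexed by the mark $\sigma\in\Z_p$ and by $t\in\Z_M$. Put $P=QM^nG^{n-1}=a^{mn}/G$. We choose three sequences.
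\begin{itemize}
\item Let $(\sigma_j)$ be a de Bruijn sequence of span $n$ on $\Z_p$. Any $n$ consecutive terms determine $j\bmod Q$.
\item Let $(t_j)$ belong to an $M^n$-regular $Q$-system of span $n$ on $\Z_M$. Given $j\bmod Q$, any $n$ consecutive terms determine $j\bmod QM^n$.
\item Let $(\varepsilon_j)$ belong to a $G^{n-1}$-regular $QM^n$-system of span $n-1$ on $\Z_G$. Given $j\bmod QM^n$, any $n-1$ consecutive terms determine $j\bmod P$.
\end{itemize}
The last two systems exist by Corollary \ref{long}, and each consists of a single orbit.

Each element of $\Z_G$ occurs $P/G$ times among $\varepsilon_0,\ldots,\varepsilon_{P-1}$, so their sum is $(P/G)\cdot G(G-1)/2$. This vanishes modulo $G$ if $G$ is odd. It also vanishes if $a^m/G=pM$ is even, since then $P/G=(pM)^nG^{n-2}$ is even. Hence there is a $P$-periodic sequence $(\theta_j)$ in $\Z_G$ with $\theta_{j+1}-\theta_j=\varepsilon_j$.

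The first layer of our array is
\[
(i,j)\longmapsto\kappa_{\sigma_j,t_j}(i+U\theta_j),
\]
and the second is the clock. The array has periods $UG$ and $PH$, whose product is $(ab)^{mn}$.

Take the window at $(i,j)$. The marks of its columns are $\sigma_j,\ldots,\sigma_{j+n-1}$, and they give $j\bmod Q$. The clock then gives $i\bmod U$ and $j\bmod QH$. Write $i=IU+i_0$ with $0\le i_0<U$. In column $j'$ of the first layer we see the window at the known position $i_0$ of
\[
X^{U(I+\theta_{j'})}\kappa_{\sigma_{j'},t_{j'}}.
\]
This identifies that member of the system, so we learn $t_{j'}$ and $I+\theta_{j'}\in\Z_G$. Taking differences gives $\varepsilon_j,\ldots,\varepsilon_{j+n-2}$. We therefore know $j\bmod P$, hence $\theta_j$, hence $I\bmod G$. Finally $\gcd(H,P)=1$, so $j\bmod P$ and $j\bmod QH$ determine $j\bmod PH$.
\end{proof}

The next three lemmas supply the inputs to this proposition and enlarge its output. We prove them after the theorem. The first is essentially the product construction of \cite{Pat3}.

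\begin{lemma}\label{extend}
Suppose there is an $(R_1,S_1;m,n)_{c_1}$-torus. If $c_1\mid c$, $R_1\mid R$, $S_1\mid S$ and $RS=c^{mn}$, then there is an $(R,S;m,n)_c$-torus.
\end{lemma}

\begin{lemma}\label{clock}
Let $r$ be a prime, let $H\le n$ be a power of $r$, and let $Q\ge2n$. Then there is an $(r^{mn}/H,H,Q)$-clock on $r$ letters.
\end{lemma}

\begin{lemma}\label{marked}
Let $p$ be an odd prime and let $G\le m$ be a power of $p$. Suppose that either $U>p^{2m-2}$, or $U$ is a power of $2$ with $U>m$. Then there is a $p$-marked, $G$-regular $U$-system of span $m$ on $p$ letters.
\end{lemma}

In these lemmas $H=1$ and $G=1$ are allowed.

\begin{theorem}\label{torus}
An $(R,S;m,n)_c$-torus exists if and only if \eqref{cond2} holds.
\end{theorem}

\begin{proof}
Counting windows gives $RS=c^{mn}$. If $2\le R\le m$, a constant window at $(i,j)$ recurs at $(i+1,j)$. If $R=1<m$, every window has equal rows. The same applies to $S$, so \eqref{cond2} is necessary.

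Assume \eqref{cond2}. If $m=1$, use the necklaces of a perfect factor of span $n$ and length $S$ as the rows. The case $n=1$ is symmetric. So let $m,n\ge2$. For every prime $p\mid c$ we have $R_pS_p=c_p^{mn}$.

\emph{Case 1: some prime $p$ has $R_p>m$ and $S_p>n$.} Theorem B gives an $(R_p,S_p;m,n)_{c_p}$-torus, and Lemma \ref{extend} applies.

\emph{Case 2: $R_p\le m$ for every prime $p$, or $S_p\le n$ for every prime $p$.} By transposing, assume the former. For $p\mid c$ we have $R_p\le m<c_p^m$. So $R\mid c^m$, and every prime dividing $c$ divides $c^m/R$. In particular, $c^m/R$ is even if $R$ is.

Theorem \ref{factor} gives an $R$-regular $1$-system of span $m$ on $c$ letters. Choose a prime $p\mid c$ and sort the $c^m/R$ necklaces into $p$ groups of equal size. Marking each word by the group in which it occurs makes the system $p$-marked. Apply Proposition \ref{assembly} with $a=c$, $G=R$ and $U=H=b=1$.

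\emph{Case 3: neither of the above holds.} Then there are primes $r$ and $p$ with $R_r>m$ and $S_p>n$. Since Case 1 fails, $p\ne r$, and
\[
G:=R_p\le m,\qquad H:=S_r\le n.
\]
Transposing exchanges the roles of $p$ and $r$. We may therefore assume that either $r=2$ or $2<p<r$. In both situations $p$ is odd.

Put $U=r^{mn}/H$. As $H$ is a power of $r$ and $H\le n$, we have $H\le r^{n-1}$. So
\[
U\ge r^{(m-1)n+1}>r^{2m-2}.
\]
If $r=2$, then $U$ is a power of $2$ exceeding $m$. Otherwise $U>p^{2m-2}$. Thus Lemma \ref{marked} gives a $p$-marked, $G$-regular $U$-system on $p$ letters. Lemma \ref{clock} gives a $(U,H,p^n)$-clock on $r$ letters. By Proposition \ref{assembly} there is a torus on $pr$ letters with periods
\[
R_1=\frac{r^{mn}}{S_r}\,R_p,\qquad S_1=\frac{p^{mn}}{R_p}\,S_r.
\]
Since $R_r=c_r^{mn}/S_r$ and $S_p=c_p^{mn}/R_p$, we have $R_1\mid R$ and $S_1\mid S$. Lemma \ref{extend} completes the proof.
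\end{proof}

We now prove the three lemmas. The first two rest on a way of merging $n$ functions into one array.

\begin{lemma}\label{weave}
Let $Q\ge2n$, and let $x_0,\ldots,x_{n-1}:\Z^2\to\Z_c$ have periods $U$ and $f$. There is an array with periods $U$ and $Qf$ that has the following property. For each $0\le j<Q$ there are $\delta_0,\ldots,\delta_{n-1}\in\{0,1\}$ such that the $n$ entries of row $i$ starting in column $JQ+j$ determine $x_b(i,J+\delta_b)$ for every $b$.
\end{lemma}

\begin{proof}
Take a frame $(g_j)$ of rank $n$ and period $Q$ whose period begins and ends with the standard basis. For $0\le j<Q$, place $\langle g_j,(x_0(i,J),\ldots,x_{n-1}(i,J))\rangle$ at $(i,JQ+j)$. If $j+n\le Q$, the frame property recovers every $x_b(i,J)$. Otherwise the entries themselves are $x_b(i,J)$ for $b\ge j+n-Q$ and $x_b(i,J+1)$ for $b<j+n-Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{extend}]
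By the necessity of \eqref{cond2}, $R_1>m$ and $S_1>n$. Also $R_1S_1\ge2^{mn}\ge4mn$, so after transposing we may assume that $S_1\ge2n$. Apply Lemma \ref{counter} on $c/c_1$ letters with $d=R_1$, $k=n$, $e=R/R_1$ and $f=S/S_1$. Merge the resulting functions by Lemma \ref{weave} with $Q=S_1$. Use the given torus as a first layer and this array as a second. The first layer of a window gives its position modulo $(R_1,S_1)$, and the second then gives its position modulo $(R,S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clock}]
Let $x_0(i,J)$ be the $i$th term of a de Bruijn sequence of span $m$ on $\Z_r$. Since $H$ divides $r^{n-1}$, we can obtain $x_1,\ldots,x_{n-1}$ from Lemma \ref{counter} with $d=r^m$, $k=n-1$, $e=r^{m(n-1)}/H$ and $f=H$. Merge all $n$ functions by Lemma \ref{weave}. Given its column modulo $Q$, a window yields $m$ consecutive values of each function. Those of $x_0$ give $i\bmod r^m$. The others then give $i\bmod r^{mn}/H$ and $J\bmod H$.
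\end{proof}

\begin{proof}[Proof of Lemma \ref{marked}]
We work over $\F_p$.

\emph{Suppose that $U>p^{2m-2}$.} Put $N=p^{m-1}$, and note that $G\mid N$. The letters of a de Bruijn sequence of span $m-1$ sum to zero over a period, because $p$ is odd. That sequence is therefore the difference sequence of an $N$-periodic sequence $u$. Let $u_s\in\F_p^m$ be the window of $u$ at $s\in\Z_N$. Every word of length $m$ is uniquely of the form $u_s+\sigma$, where $\sigma\in\F_p$ is added to each letter. Define $\tau(u_s+\sigma)=\sigma$.

One of the windows $u_s$ is constant, and we may assume it is $u_0$. The window $u_s$ can always be followed by $u_{s+1}$. In addition, $u_{-1}$ can be followed by $u_1$, and $u_0$ can be followed by itself. So two permutations of $\Z_N$ are available at each step:
\[
\lambda:s\mapsto s+1,\qquad\text{and}\qquad \lambda'=\lambda\circ(-1\ \ 0).
\]
Choose $\pi_0,\ldots,\pi_{U-1}\in\{\lambda,\lambda'\}$ and extend the choice periodically. For $\sigma\in\F_p$ and $s_0\in\Z_N$, define $s_i$ for all $i\in\Z$ by $s_{i+1}=\pi_i(s_i)$. There is a sequence whose window at $i$ is $u_{s_i}+\sigma$ for every $i$. These $p^m$ sequences form a $p$-marked $U$-system. The shift $X^U$ fixes $\sigma$ and acts on $s_0$ by $\pi_{U-1}\cdots\pi_0$.

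This product can be made any permutation of $\Z_N$. In the coordinate $s_i-i$, step $i$ is either the identity or the transposition $(-i-1\ \ -i)$, as we choose. For each integer $q\ge0$, steps $qN+1,\ldots,qN+N-1$ thus offer the transpositions
\[
(N-2\ \ N-1),\ (N-3\ \ N-2),\ \ldots,\ (0\ \ 1)
\]
in this order, which is one pass of bubble sort. Every permutation can be obtained in $N-1$ passes, and $U>N^2$ leaves room for them. We make the product equal to $s\mapsto s+N/G$. The system is then $G$-regular.

\emph{Suppose that $U>m$ is a power of $2$.} If $G=1$, let $\mathcal A$ be the set of constant sequences, and put $a=1$ and $\epsilon=0$. If $G>1$, let $\mathcal A$ be the set of $G$-periodic sequences whose sum over a period is $1$, and put $a=G-1$ and $\epsilon=1$. In characteristic $p$ we have $(X-1)^{G-1}=1+X+\cdots+X^{G-1}$. So in both cases $\mathcal A$ is the set of $p^a$ solutions of $(X-1)^aw=\epsilon\mathbf1$.

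Each member of $\mathcal A$ has least period $G$, since a smaller period would make its sum zero. The number $p^a/G$ of shift orbits is divisible by $p$. This is clear for $G=1$, and for $G=p^\alpha>1$ it follows from $p^\alpha-1\ge\alpha+1$. Sort these orbits into $p$ groups of equal size.

Let $\phi(X)$ be the product of the polynomials $X^{2^s}+1$ over the powers $2^s$ in the binary expansion of $m-a$. It has degree $m-a$, it divides $X^U-1$, and $\phi(1)\ne0$. As $\phi$ is coprime to $X-1$, the sums $w_1+w_2$ with $w_1\in\mathcal A$ and $\phi(X)w_2=0$ are distinct. There are $p^m$ of them, so they are all the solutions of
\[
(X-1)^a\phi(X)w=\epsilon\phi(1)\mathbf1,
\]
a recurrence of order $m$. They form a $1$-system of span $m$, and hence a $U$-system.

Mark $w_1+w_2$ by the group containing $w_1$. This mark is unchanged by $X$, so it can be read from any window, and each mark is used equally often. Finally, $X^U$ fixes $w_2$ and moves $w_1$ in an orbit of length $G$, because $U$ is prime to $G$.
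\end{proof}

\section{A Corollary on Permutations}\label{perms}

Theorem \ref{factor} has a counterpart for permutations with ascending and descending blocks. Let $B\subseteq\{0,\ldots,c-1\}$. Call a permutation $\pi$ of $\{0,\ldots,c^v-1\}$ a \emph{$B$-shuffle} if, for $0\le i<c$ and $0\le t<c^{v-1}$,
\[
\left\lfloor\frac{\pi(ic^{v-1}+t)}{c}\right\rfloor=
\begin{cases}t,& i\notin B,\\ c^{v-1}-1-t,& i\in B.\end{cases}
\]
Such a permutation descends on the blocks indexed by $B$ and ascends on the others. For $B=\emptyset$, its connection with de Bruijn words is due to Higgins \cite{Hig}.

\begin{corollary}
For any $B$, there is a $B$-shuffle whose cycles all have length $L$ if and only if \eqref{cond1} holds.
\end{corollary}

\begin{proof}
Write integers with $v$ digits in base $c$, and let the complement of a digit $y$ be $c-1-y$. A permutation is a $B$-shuffle exactly when, for each $x$, the last $v-1$ digits of $x$ are the first $v-1$ digits of $\pi(x)$, complemented if the first digit of $x$ lies in $B$.

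For a word $w_0\cdots w_{v-1}$, form the integer whose $k$th digit is $w_k$, complemented if an odd number of $w_0,\ldots,w_{k-1}$ lie in $B$. This is the signed walk of \cite{Ste}, and it is a bijection from words to $\{0,\ldots,c^v-1\}$. Label each vertex of a perfect factor by the signed walk of its window. By the first paragraph, the successor map is a $B$-shuffle.

Conversely, color each element in the cycles of a $B$-shuffle by its first digit. Iterating the first paragraph shows that $x$ is the signed walk of the $v$ colors starting at $x$. Hence every word occurs once. Both maps preserve cycle lengths, so Theorem \ref{factor} applies.
\end{proof}

\section{Conclusion and Open Problems}\label{open}

The natural next question concerns three or more dimensions. The conjecture there is that periods $R_i$ and window sides $n_i$ are attainable whenever $\prod R_i=c^{\prod n_i}$ and, for each $i$, either $R_i>n_i$ or $R_i=n_i=1$ (see \cite{Isa}). We do not prove it. Our argument would need an analogue of Theorem B, as well as a mark that is constant in several directions at once.

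One can also ask for a family of $R\times S$ arrays that together contain each window once, when $RS$ is a proper divisor of $c^{mn}$ \cite{HMP}. The proof of Theorem \ref{torus} uses the equality $RS=c^{mn}$ to make $U$ large enough for bubble sort. A faster way to permute the packet in Lemma \ref{marked} might remove this restriction.

Finally, the proof of Theorem \ref{factor} builds each factor from a few rigid layers, and it says little about how many factors there are. For $L=c^v$ the number is classical. What is its order of growth when $L$ is only slightly larger than $v$?

\section{Glossary}\label{glossary}

\begin{itemize}
\item $N_p$: the largest power of the prime $p$ dividing $N$.
\item perfect factor: an ornament of equally long necklaces containing each word of length $v$ once.
\item $(R,S;m,n)_c$-torus: an array on $c$ letters, with periods $R$ and $S$, containing each $m\times n$ matrix once per period.
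\item $d$-system of span $v$: an $X^d$-invariant set of sequences showing each word of length $v$ once at each position.
\item orbit: a cycle of $X^d$ on a $d$-system.
\item $e$-regular: having all orbits of length $e$.
\item packet: the members of a system that agree in their first layer.
\item frame: a periodic sequence in $\Z^\rho$ in which any $\rho$ consecutive terms form a basis.
\item $p$-marked: carrying an equidistributed label in $\Z_p$ that can be read from any window of a member, without knowing its position.
\item $(U,H,Q)$-clock: an array whose windows reveal their position modulo $(U,QH)$ once the column is known modulo $Q$.
\end{itemize}

\end{document}
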